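\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\doo}{\partial}
\newcommand*{\ol}[1]{\overline{#1}}
\newcommand*{\Hh}{\mathcal{H}}
\newcommand*{\Jj}{\mathcal{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Calder\'on problem for the $p$-Laplacian]{Calder\'on problem for the $p$-Laplacian: H\"older continuous conductivities in the interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq3$ and $p\neq2$. We prove that the Dirichlet to Neumann map of the weighted $p$-Laplace equation determines, in the whole domain, a scalar conductivity that is H\"older continuous with any exponent $\alpha>1/2$, provided that its relative H\"older seminorm is below a constant depending only on $d$, $p$ and $\alpha$. Earlier uniqueness theorems in these dimensions need the conductivities to be smooth or ordered. We probe the conductivity with a solution that has an isolated critical point, and we move that point by changing the boundary values. The proof uses neither complex geometrical optics solutions nor unique continuation, and it has no counterpart when $p=2$.
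\end{abstract}

\maketitle

\section{Introduction}

In this article $d\geq3$, $1<p<\infty$ and $p\neq2$, and all voltages are real valued. A positive continuous conductivity $\gamma$ on the closure of a bounded open set $\Omega\subset\R^d$ gives rise to the problem
\begin{equation}\label{eq:plaplace}
\begin{cases}
\dive\left(\gamma|\nabla u|^{p-2}\nabla u\right)=0&\text{in }\Omega,\\
u=f&\text{on }\doo\Omega.
\end{cases}
\end{equation}
Its weak solution is the unique minimiser of $\int_\Omega\gamma|\nabla u|^p\,dx$ in $f+W^{1,p}_0(\Omega)$.

\begin{defin}[Dirichlet to Neumann map]
For $f,g\in W^{1,p}(\Omega)/W^{1,p}_0(\Omega)$ we set
\[
\langle\Lambda_\gamma(f),g\rangle=\int_\Omega\gamma|\nabla u|^{p-2}\nabla u\cdot\nabla g\,dx,
\]
where $u$ solves \eqref{eq:plaplace}. We call $\Lambda_\gamma$ the DN map. The minimal energy is $\langle\Lambda_\gamma(f),f\rangle$.
\end{defin}

The DN map determines a continuous conductivity on the boundary \cite{SZ}, and also its gradient there when the conductivity is of class $C^{1,\beta}$ \cite{Brander}. We show that it determines the conductivity in the interior, in a class whose members need not be differentiable anywhere. We write $[\,\cdot\,]_\alpha$ for the H\"older seminorm.

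\begin{theorem}\label{thm:main}
For every $\alpha\in(1/2,1]$ there is $\eps=\eps(d,p,\alpha)>0$ with the following property. Suppose $\Omega\subset\R^d$ is a bounded open $C^1$ set and the positive conductivities $\gamma_1,\gamma_2\in C^{0,\alpha}(\ol\Omega)$ satisfy
\begin{equation}\label{eq:small}
(\diam\Omega)^\alpha\,[\log\gamma_j]_\alpha\leq\eps,\qquad j=1,2.
\end{equation}
If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$ in $\Omega$.
\end{theorem}

Interpolating to a slightly smaller exponent shows that only the oscillation has to be small.

\begin{corollary}
Given $\alpha\in(1/2,1]$, $M>0$ and a bounded open $C^1$ set $\Omega$, there is $\eps>0$ such that $\gamma\mapsto\Lambda_\gamma$ is injective on the conductivities with $[\log\gamma]_\alpha\leq M$ and $\max\gamma\leq(1+\eps)\min\gamma$.
\end{corollary}

The idea of the proof is the following. There is a homogeneous $p$-harmonic function $U$ whose only critical point is the origin \cite{KS}. Its translates $U(\cdot+b)$ solve the equation with $\gamma=1$, and the first variation of their energies under a change $h$ of the conductivity is the convolution of $h$ with $|\nabla U|^p$. We show that $|\nabla U|^p$ is not a polynomial; this is where $p\neq2$ is used. Consequently a high order difference in $b$, with step $r$, sees $h$ near one point and at frequency $1/r$. The main work is to show that this remains true around a rough conductivity, with an error that is small compared with $h$ itself in a norm of order $-1/2$. We apply this to $h=\gamma_2-\gamma_1$ at a point and a scale where that norm is almost attained.

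The problem was posed by Salo and Zhong \cite{SZ} as a nonlinear version of the one of Calder\'on \cite{Calderon}. Convex hulls of inclusions were recovered in \cite{BKS,BHKS}. Guo, Kar and Salo \cite{GKS} proved uniqueness under the ordering $\gamma_1\geq\gamma_2$, in the plane and for conductivities close to a constant in a H\"older norm. Theorem~\ref{thm:main} removes the ordering when $\alpha>1/2$ and both conductivities are close to a constant.

Without an ordering, the known results concern smooth conductivities. C\^arstea and Feizmohammadi \cite{CF} treated the plane and a class of real analytic conductivities in higher dimensions. Lin and Lin \cite{LL} proved local rigidity at a constant and at conductivities independent of one variable. Qiu, Xu, Zhao and Zhou \cite{QXZZ} recently proved uniqueness for all $C^\infty$ conductivities when $d\geq3$, and they report that Colbrook has independently stated the same result. The proofs in \cite{CF,LL,QXZZ} linearise the equation at a solution without critical points, which leads to an anisotropic linear inverse problem. In our setting the coefficients of that problem would be only H\"older continuous, and for such coefficients even unique continuation can fail \cite{Plis}.

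When $p=2$, uniqueness is due to Sylvester and Uhlmann \cite{SU} for smooth conductivities. Haberman and Tataru \cite{HT} treated $C^1$ conductivities and Lipschitz conductivities with a smallness condition, which Caro and Rogers \cite{CR} removed. In dimension three Liu \cite{Liu} has reached H\"older exponents above approximately $0.815$, and a counterexample with bounded measurable conductivities has been announced \cite{OpenAI}.

We have not been able to remove the condition \eqref{eq:small}, so theorem~\ref{thm:main} does not contain the result of \cite{QXZZ}. The range $\alpha\leq1/2$ also remains open.

Two of our devices have predecessors in other subjects. We build solutions with a prescribed tangent at a point in the way Caffarelli, Hardt and Simon \cite{CHS} build minimal surfaces with a prescribed tangent cone. The use of the Fourier transform of a homogeneous function that is not a polynomial is familiar from the equimeasurability theorem for $L^p$ isometries \cite{Rudin}.

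Section~\ref{sec:prelim} contains notation and basic lemmata, and section~\ref{sec:previous} the published results on which we rely. We study $U$ and the equation linearised at $U$ in section~\ref{sec:linear}, and move the critical point in section~\ref{sec:moving}. Theorem~\ref{thm:main} is proved in section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $B_\rho$ for the ball of radius $\rho$ about the origin, $B=B_1$ and $D_\rho=\{\rho/2\leq|x|\leq\rho\}$. The constants in $\lesssim$ depend only on $d$, $p$, the exponents we fix, and fixed auxiliary functions. Cutoff functions are dilates of fixed smooth functions. From now on $1/2<\alpha<1$.

Let $J(\xi)=|\xi|^{p-2}\xi$ and $V(\xi)=|\xi|^{(p-2)/2}\xi$. We use the standard equivalences
\begin{equation}\label{eq:V}
(J(\xi)-J(\xi'))\cdot(\xi-\xi')\approx|V(\xi)-V(\xi')|^2\approx(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2.
\end{equation}
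Considering the cases $|\xi'|\leq2|\xi|$ and $|\xi'|>2|\xi|$ separately gives
\begin{equation}\label{eq:young}
|\xi|^{p-1}|\xi-\xi'|\lesssim|\xi|^{p/2}|V(\xi)-V(\xi')|+|V(\xi)-V(\xi')|^2.
\end{equation}

For the first part of the next lemma see \cite{Lieberman,Manfredi}. The second part is Schauder theory for nondegenerate equations \cite{GG,GT}.

\begin{lemma}[Regularity]\label{lemma:reg}
Suppose $1/2\leq\gamma\leq2$, $[\gamma]_\alpha\leq1$ and $\dive(\gamma J(\nabla u))=0$. Then $\nabla u$ is locally bounded and H\"older continuous with some exponent, with bounds in terms of $\|\nabla u\|_{L^p}$. In a ball with $C^{1,\alpha}$ boundary values the bounds hold up to the boundary. Where $|\nabla u|$ is bounded away from zero, the exponent can be taken to be $\alpha$, and all derivatives have interior bounds if $\gamma=1$.
\end{lemma}

Fix a radial Schwartz function $\varphi$ such that $\hat\varphi$ is supported in $\{1/2\leq|\xi|\leq2\}$ and $\sum_{j\in\mathbb Z}\hat\varphi(2^j\xi)=1$ for $\xi\neq0$. Write $\varphi_r=r^{-d}\varphi(\cdot/r)$. For compactly supported $h\in C^{0,\alpha}(\R^d)$ we define
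\[
\|h\|_-=\sup_{r>0}r^{1/2}\|\varphi_r*h\|_\infty.
\]

\begin{lemma}[The weak norm]\label{lemma:weak}
For all $r>0$,
\begin{equation}\label{eq:interp}
\|\varphi_r*h\|_\infty\lesssim r^\alpha[h]_\alpha,\qquad\|h\|_\infty\lesssim r^\alpha[h]_\alpha+r^{-1/2}\|h\|_-.
\end{equation}
If $\|G\|_{L^1}\leq\vartheta N$ and $\|G(\cdot+e)-G\|_{L^1}\leq N(|e|/\rho)^\alpha$ for all $e\in\R^d$, then
\begin{equation}\label{eq:pair1}
\Big|\int hG\Big|\lesssim\vartheta^{1-\frac1{2\alpha}}N\rho^{-1/2}\|h\|_-.
\end{equation}
In particular, if $G$ is supported in a ball of radius $\lesssim\rho$, then
\begin{equation}\label{eq:pair2}
\Big|\int hG\Big|\lesssim\rho^{d-1/2}\|G(\rho\,\cdot)\|_{C^{0,\alpha}}\|h\|_-.
\end{equation}
\end{lemma}

\begin{proof}
The first estimate holds since $\int\varphi=0$. The second follows by splitting the uniformly convergent sum $h=\sum_j\varphi_{2^j}*h$ at $2^j\approx r$. Take a radial Schwartz function $\tilde\varphi$ of integral zero with $\tilde\varphi*\varphi=\varphi$. Then $\|\tilde\varphi_r*G\|_{L^1}\lesssim N\min\{\vartheta,(r/\rho)^\alpha\}$, and
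\[
\Big|\int hG\Big|\leq\|h\|_-\sum_j2^{-j/2}\|\tilde\varphi_{2^j}*G\|_{L^1}.
\]
Since $\alpha>1/2$, summing gives \eqref{eq:pair1}.
\end{proof}

A vector field $X$ on $\ol B\setminus\{0\}$ is called \emph{solenoidal} if $\int X\cdot\nabla\phi=0$ for all $\phi\in C_0^\infty(B)$ that are constant near $0$. Thus $X$ is divergence free and has no net flux through spheres about the origin. It is solenoidal \emph{outside $B_\rho$} if this holds for those $\phi$ that are constant near $\ol B_\rho$. A bounded solenoidal field is divergence free in all of $B$.

\section{Previous results used in the proof}\label{sec:previous}

The first result is the boundary determination theorem of Salo and Zhong \cite{SZ}, in its version for real voltages.

\begin{theorem}\label{thm:SZ}
If $\Omega$ is a bounded open $C^1$ set, $\gamma_1,\gamma_2\in C(\ol\Omega)$ are positive and $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$ on $\doo\Omega$.
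\end{theorem}

Write $x=(x',x_d)$. Let $\theta$ be the angle between $x$ and the positive $x_d$-axis, and let $e_\rho$ and $e_\theta$ be the unit vectors in the directions of increasing $|x|$ and $\theta$. The following is theorem 1.1 of Kauranen and Siltakoski \cite{KS}, together with the description of the solution in their sections 2 and 3.

\begin{theorem}\label{thm:KS}
There is a $p$-harmonic function $U\in C^1(\R^d)$, positively homogeneous of some degree $\lambda>1$, radial in $x'$ and even in $x_d$, whose only critical point is the origin. For $0\leq\theta\leq\pi/2$,
\[
\nabla U=|x|^{\lambda-1}m(\theta)\left(\cos\psi(\theta)\,e_\rho-\sin\psi(\theta)\,e_\theta\right),
\]
where $m>0$ and $\psi$ are $C^1$ functions with $\psi(0)=0$, $\psi'(0)>1$ and $\psi(\pi/2)=\pi$. With $\Xi=\cos^2\psi+(p-1)\sin^2\psi$ and $c_p=(p-2)\lambda+d-p$, they satisfy
\begin{align}
\Xi\,\psi'&=(p-1)\lambda+(d-p)\cos^2\psi-(d-2)\cot\theta\sin\psi\cos\psi,\label{eq:phase}\\
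\Xi\,m'/m&=c_p\sin\psi\cos\psi-(d-2)\cot\theta\sin^2\psi.\label{eq:amp}
\end{align}
\end{theorem}

By lemma~\ref{lemma:reg}, $U$ is smooth away from the origin. We set
\[
A=DJ(\nabla U),\qquad s=d+p(\lambda-1)>3.
\]
The matrix $A$ is symmetric, positive definite and homogeneous of degree $a=(p-2)(\lambda-1)$. The last result is the isomorphism theorem for elliptic operators on a cone \cite{Kondratiev,MP}.

\begin{theorem}\label{thm:cone}
There is a closed discrete set of real numbers such that, for $\nu$ outside it, $\dive(A\nabla\,\cdot)$ is an isomorphism between the spaces of functions on $\R^d\setminus\{0\}$ with the norms
\[
\sup_{\rho>0}\rho^{-\nu}\|w(\rho\,\cdot)\|_{C^{2,\alpha}(D_1)}\quad\text{and}\quad\sup_{\rho>0}\rho^{2-a-\nu}\|f(\rho\,\cdot)\|_{C^{0,\alpha}(D_1)}.
\]
The set does not depend on $\alpha$.
\end{theorem}

\section{The homogeneous solution and the linearised equation}\label{sec:linear}

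\begin{lemma}\label{lemma:poly}
The function $|\nabla U|^p$ is not a polynomial.
\end{lemma}

\begin{proof}
Otherwise $Q=m^p$ is a trigonometric polynomial, positive on $\R$, and $H=m'/m=Q'/(pQ)$ is meromorphic in $\mathbb C$. By \eqref{eq:phase} and \eqref{eq:amp} we have $\psi'=\lambda+H\cot\psi$, and $T=\tan\psi$ satisfies, for small $\theta>0$,
\begin{equation}\label{eq:T}
\big((p-1)H+(d-2)\cot\theta\big)T^2-c_pT+H=0,\qquad TT'=(1+T^2)(\lambda T+H).
\end{equation}

Suppose $Q(\theta_*)=0$. Then $\theta_*$ is not real, so $H$ has a pole at $\theta_*$ while $\cot\theta$ does not. By the first equation $T$ continues analytically along any path avoiding a discrete set, and both equations persist. Divided by $H$, the first equation has holomorphic coefficients near $\theta_*$ and reduces to $(p-1)T^2+1=0$ at $\theta_*$. The roots are simple, so the continuation of $T$ is holomorphic at $\theta_*$, and there
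\[
1+T^2=\frac{p-2}{p-1}\neq0.
\]
The right side of the second equation then has a pole and the left side does not, a contradiction.

So $Q$ has no complex zeros and is therefore constant. Then $H=0$ and $\psi=\lambda\theta$, whence $\lambda=2$. Now \eqref{eq:T} says that $\tan2\theta\cot\theta$ is constant, which is false.
\end{proof}

\begin{lemma}\label{lemma:signs}
We have $\theta<\psi<\theta+\pi/2$ for $0<\theta<\pi/2$, and $\psi'(\pi/2)>0$. If $e=e_d$, or $e$ is a unit vector orthogonal to $e_d$, then $\doo_eU$ has no zeros in $\{x\cdot e>0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:phase}, $\Xi(\psi'-1)$ equals $(p-1)(\lambda-1)$ where $\psi=\theta$, and $(p-1)(\lambda-1)+d-2$ where $\psi=\theta+\pi/2$. So $\psi-\theta$ can cross the values $0$ and $\pi/2$ only upwards. It is positive for small $\theta$ and equals $\pi/2$ at $\theta=\pi/2$, which gives the first claims. The derivatives of $U$ with respect to $|x'|$ and $x_d$ are $-|\nabla U|\sin(\psi-\theta)$ and $|\nabla U|\cos(\psi-\theta)$, which gives the last.
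\end{proof}

We say that a function $v$ has finite energy if $\int_BA\nabla v\cdot\nabla v<\infty$, and a field $F$ if $\int_BA^{-1}F\cdot F<\infty$. Let $\Hh$ be the Hilbert space of finite energy functions in $W^{1,2}_{\mathrm{loc}}(\ol B\setminus\{0\})$ that vanish on $\doo B$. Functions that are constant near $0$ are dense in $\Hh$: cut off $v$ minus its mean over $D_\rho$ and use the Poincar\'e inequality on $D_\rho$. Hence a solenoidal field of finite energy annihilates $\nabla\Hh$. The fields $A\nabla U=(p-1)J(\nabla U)$ and $A\nabla\doo_eU=\doo_eJ(\nabla U)$ are of this kind.

The next lemma says that no perturbation of $U$ grows faster towards the origin, relative to $U$, than a translation does.

\begin{lemma}[Decay]\label{lemma:decay}
If $v$ has finite energy and $A\nabla v$ is solenoidal, then for $0<\rho\leq1$
\[
\int_{B_\rho}A\nabla v\cdot\nabla v\lesssim\rho^{s-2}\int_BA\nabla v\cdot\nabla v.
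\]
\end{lemma}

\begin{proof}
Normalise the energy to be one. Then $\nabla v$ is smooth and bounded near $\doo B_{1/2}$.

Let $e$ be as in lemma~\ref{lemma:signs}, let $R_e$ be the reflection in $e^\perp$, and put $v_e=v-v\circ R_e$. Then $A\nabla v_e$ is solenoidal, and both $v_e$ and $\doo_eU$ vanish on $e^\perp$. By the Hopf lemma, $|v_e|\leq C|\doo_eU|$ on $\doo B_{1/2}$. The function $(\pm v_e-C|\doo_eU|)_+$ on $B_{1/2}\cap\{x\cdot e>0\}$, extended by zero, belongs to $\Hh$. Testing with it shows that it vanishes. Thus $|v_e|\lesssim|x|^{\lambda-1}$ in $B_{1/2}$.

Let $\bar v$ be the average of $v$ over the group $O(d-1)\times O(1)$. Each element of the group is a product of at most $d$ reflections $R_e$, so $|v-\bar v|\lesssim|x|^{\lambda-1}$. Interior estimates give $|\nabla(v-\bar v)|\lesssim|x|^{\lambda-2}$ in $B_{1/4}$, which is the required bound for $v-\bar v$.

For a solution $w$ that is invariant under the group, let $\Psi_w(\rho,\theta)$ be the flux of $A\nabla w$ through the part of $\doo B_\rho$ with polar angle less than $\theta\leq\pi/2$. This stream function vanishes at $\theta=0$. It also vanishes at $\theta=\pi/2$, since $w$ is even and the total flux is zero. For $\phi$ radial in $x'$, the measure $A\nabla w\cdot\nabla\phi\,dx$ on $\{x_d>0\}$ becomes
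\begin{equation}\label{eq:stream}
(\doo_\theta\Psi_w\,\doo_\rho\phi-\doo_\rho\Psi_w\,\doo_\theta\phi)\,d\rho\,d\theta.
\end{equation}
By homogeneity, $\Psi_U=c\rho|x'|^{d-2}|\nabla U|^{p-1}\sin\psi$ with $c>0$. By lemma~\ref{lemma:signs}, on $\doo B_{1/2}$ we therefore have $|\Psi_{\bar v}|\lesssim|x'|^{d-1}x_d\lesssim\Psi_U$.

Take $w=\pm\bar v-CU$ with $C$ so large that $\Psi_w\leq0$ on $\doo B_{1/2}$. Let $X=A\nabla w$ on the part of $B_{1/2}\cap\{x_d>0\}$ where $\Psi_w>0$, and $X=0$ elsewhere. Its stream function is $(\Psi_w)_+$, which vanishes on the axis, on the equator and on $\doo B_{1/2}$. By \eqref{eq:stream}, $X$ is solenoidal, and it has finite energy. Testing with a cutoff times $w$ gives $\int X\cdot\nabla w=0$, so $X=0$. Hence $|\Psi_{\bar v}|\lesssim\Psi_U$ in $B_{1/2}$.

Finally, let $\zeta$ be a radial cutoff for $D_\rho$, $\rho\leq1/4$. Integrating by parts in \eqref{eq:stream},
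\[
\int\zeta^2A\nabla\bar v\cdot\nabla\bar v\lesssim\iint\zeta|\zeta'||\Psi_{\bar v}||\doo_\theta\bar v|\,d\rho\,d\theta\lesssim\int\zeta|\nabla U|^{p-1}|\nabla\bar v|\,dx.
\]
By the Cauchy--Schwarz inequality the energy of $\bar v$ in $D_\rho$ is $\lesssim\rho^s$, which is more than we need.
\end{proof}

We measure each quantity against its counterpart for $U$. We assign the degree $n=0$ to conductivities, $n=\lambda-1$ to gradients, $n=a$ to coefficient matrices, $n=(p-1)(\lambda-1)$ to fluxes and $n=s-d$ to energy densities. For $0<\rho\leq1$ we put
\[
\|F\|_{\alpha,\rho}=\rho^{-n}\|F(\rho\,\cdot)\|_{C^{0,\alpha}(D_1)},\qquad\|F\|_{L^2,\rho}=\rho^{-n}\|F(\rho\,\cdot)\|_{L^2(D_1)}.
\]
Given a small exponent $\sigma\in(0,1/4)$ and a scale $r\in(0,1)$, we also use
\[
q=r/\rho,\qquad\|F\|_{*,\rho}=\|F\|_{\sigma,\rho}+\min\{1,q\}^{\alpha-\sigma}\|F\|_{\alpha,\rho}.
\]
The norms $\|\cdot\|_{\alpha,\rho}$ and $\|\cdot\|_{*,\rho}$ obey the usual product and composition estimates, uniformly in $\rho$ and $r$. For $\rho\gtrsim r$,
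\begin{equation}\label{eq:compare}
\|F\|_{*,\rho}\lesssim\|F\|_{\alpha,\rho}\lesssim q^{\sigma-\alpha}\|F\|_{*,\rho}.
\end{equation}
A bound is said to hold outside $B_{r_1}$ if it holds for $2r_1\leq\rho\leq1$.

Suppose $\|\tilde A\|_{\alpha,\rho}\lesssim1$, the matrix $\tilde A$ is comparable to $A$, and $\dive(\tilde A\nabla w+F)=0$. The Schauder estimates \cite[chapter 8]{GT} give, for $\bullet\in\{\sigma,\alpha\}$ and hence for $\bullet=*$,
\begin{equation}\label{eq:schauder}
\|\nabla w\|_{\bullet,\rho}\lesssim\sup_{\rho/2\leq\rho'\leq\min\{2\rho,1\}}\left(\|\nabla w\|_{L^2,\rho'}+\|F\|_{\bullet,\rho'}\right).
\end{equation}
For $\rho$ near $1$ we require here that $w=0$ on $\doo B$.

If $\tilde A$ is symmetric and comparable to $A$, and $F$ has finite energy, let $S_{\tilde A}F$ be the unique $w\in\Hh$ for which $\tilde A\nabla w+F$ is solenoidal.

\begin{lemma}[Dirichlet problem]\label{lemma:dirichlet}
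There is $c_0>0$ such that, if $|\tilde A-A|\leq c_0|A|$ and $1+\sigma\leq\nu\leq s-1-\sigma$, then
\[
\sup_\rho\rho^\nu\|\nabla S_{\tilde A}F\|_{L^2,\rho}\lesssim\sup_\rho\rho^\nu\|F\|_{L^2,\rho}.
\]
If also $\|\tilde A\|_{\alpha,\rho}\lesssim1$, the same holds with the norms $\|\cdot\|_{\alpha,\rho}$ or $\|\cdot\|_{*,\rho}$ on both sides.
\end{lemma}

\begin{proof}
We have $\nabla S_AF=-P(A^{-1}F)$, where $P$ is the orthogonal projection onto $\nabla\Hh$ for the energy inner product. By lemma~\ref{lemma:decay} and scaling, the operator $\mathbf 1_{B_{\rho'}}P\,\mathbf 1_{B\setminus B_\rho}$ has norm $\lesssim(\rho'/\rho)^{s/2-1}$ for $\rho'\leq\rho$. The same is true of its adjoint. The energy norm on $D_\rho$ is comparable to $\rho^{s/2}\|\cdot\|_{L^2,\rho}$. So for $F$ supported in $D_{\rho'}$ and any $\rho$,
\[
\|\nabla S_AF\|_{L^2,\rho}\lesssim\min\{\rho'/\rho,(\rho'/\rho)^{s-1}\}\,\|F\|_{L^2,\rho'}.
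\]
Summing over dyadic $\rho'$ proves the estimate for $\tilde A=A$. The general case follows from the Neumann series for $w=S_A(F+(\tilde A-A)\nabla w)$, which converges both in $\Hh$ and in the weighted norm. The last claim follows from \eqref{eq:schauder}.
\end{proof}

Faster decay towards the origin can be obtained by giving up the boundary condition.

\begin{lemma}[Right inverses]\label{lemma:right}
There is a closed discrete set $\Sigma\subset\R$, depending only on $d$ and $p$, such that for $\nu\notin\Sigma$ there is a linear operator $R_\nu$ for which $A\nabla R_\nu F+F$ is solenoidal and
\[
\sup_\rho\rho^{-\nu}\|\nabla R_\nu F\|_{\bullet,\rho}\lesssim\sup_\rho\rho^{-\nu}\|F\|_{\bullet,\rho},\qquad\bullet\in\{\alpha,*\},
\]
whenever the right side is finite.
\end{lemma}

\begin{proof}
Extend $F$ across $\doo B$ by reflection and a cutoff, and split it into pieces $F_j$ supported in dyadic annuli. Solve $\dive(A\nabla w_j+F_j)=0$ with zero boundary values in a larger annulus. Let $\zeta_j$ be a cutoff in that annulus that equals one near the support of $F_j$. Then $f_j=\dive(A\nabla(\zeta_jw_j)+F_j)$ is smooth, with scale invariant bounds in terms of $\sup|F_j|$.

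Use theorem~\ref{thm:cone} with the weight $\lambda+\nu$ to solve $\dive(A\nabla w')=-\sum_jf_j$, and set $R_\nu F=w'+\sum_j\zeta_jw_j$. The bounds follow from the Schauder estimates for the $w_j$. The flux of $A\nabla R_\nu F+F$ through $\doo B_\rho$ is constant and is $O(\rho^{s-\lambda+\nu})$ on $0<\rho<\infty$. It is therefore zero once we include $\lambda-s$ in $\Sigma$.
\end{proof}

\section{Moving the critical point}\label{sec:moving}

In this section the exponents are fixed so that
\begin{equation}\label{eq:exponents}
\tfrac12<\alpha\leq\tfrac34,\qquad0<3\sigma<\alpha-\tfrac12,\qquad\alpha,\ \alpha-1,\ \sigma\notin\Sigma,
\end{equation}
and we write $\tau=\alpha-2\sigma$. The scale $r$ is small.

In the next two lemmata $10^{-3}r\leq r_1\leq r$, the constant $c>0$ is small enough, $0<\delta_1\leq c$, and $\|\gamma-1\|_{C^{0,\alpha}(\ol B)}\leq c$. The first lemma corrects an approximate solution away from the critical point.

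\begin{lemma}[Correction]\label{lemma:correct}
Suppose that outside $B_{r_1}$ the field $\Jj$ is solenoidal and
\[
\|\nabla Z-\nabla U\|_{*,\rho}\leq c,\qquad\|\gamma J(\nabla Z)-\Jj\|_{*,\rho}\leq\delta_1q^{1+\sigma}.
\]
Let $\chi$ be a cutoff that vanishes near $\ol B_{r_1}$ and equals one outside $B_{2r_1}$. Then
\begin{equation}\label{eq:correct}
\eta=S_A\big(\chi\,(\gamma J(\nabla Z+\nabla\eta)-\Jj-A\nabla\eta)\big)
\end{equation}
has a solution with $\|\nabla\eta\|_{*,\rho}\lesssim\delta_1q^{1+\sigma}$. The function $z=Z+\eta$ equals $Z$ on $\doo B$, and $\gamma J(\nabla z)$ is solenoidal outside $B_{2r_1}$.
\end{lemma}

\begin{proof}
On the support of $\chi$ we have $q\lesssim1$, and there $\gamma DJ(\nabla Z+\nabla\eta)-A$ has norm $\lesssim c$ for $\eta$ in the stated range. By lemma~\ref{lemma:dirichlet} the right side of \eqref{eq:correct} is a contraction on a ball of radius $C\delta_1$ for the norm $\sup_\rho q^{-1-\sigma}\|\nabla\eta\|_{*,\rho}$. Where $\chi=1$, the solenoidal field given by \eqref{eq:correct} equals $\gamma J(\nabla z)-\Jj$.
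\end{proof}

The second lemma joins an exterior solution to an interior one. It needs no information about the critical points of the latter.

\begin{lemma}[Gluing]\label{lemma:glue}
Suppose that outside $B_{r_1}$ the field $\gamma J(\nabla z)$ is solenoidal and $\|\nabla z-\nabla U\|_{\alpha,\rho}\leq c$. Suppose $\dive(\tilde\gamma J(\nabla\tilde u))=0$ in $B_{2r_1}$, where
\[
|\tilde\gamma-\gamma|\leq\delta_1,\qquad\int_{B_{2r_1}}|\nabla\tilde u|^p\lesssim r^s,\qquad\sup_{D_{2r_1}}|\nabla\tilde u-\nabla z|\leq\delta_1r^{\lambda-1}.
\]
Let $u$ solve $\dive(\gamma J(\nabla u))=0$ in $B$ with $u=z$ on $\doo B$. Then
\begin{equation}\label{eq:glue1}
\|V(\nabla u)-V(\nabla\tilde u)\|_{L^2(B_{r_1})}+\|V(\nabla u)-V(\nabla z)\|_{L^2(B\setminus B_{r_1})}\lesssim\delta_1r^{s/2},
\end{equation}
and outside $B_{16r_1}$
\begin{equation}\label{eq:glue2}
\|\nabla u-\nabla z\|_{\alpha,\rho}\lesssim\delta_1q^{s-1-\sigma}.
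\end{equation}
\end{lemma}

\begin{proof}
Add a constant to $\tilde u$ so that $\tilde u-z$ has mean zero on $D=D_{2r_1}$. Let $\zeta\in C_0^\infty(B_{2r_1})$ equal one near $\ol B_{r_1}$, and set $\hat u=\zeta\tilde u+(1-\zeta)z$ and $\phi=u-\hat u$. In $D$ we have $|\nabla\hat u-\nabla z|\lesssim\delta_1r^{\lambda-1}$ and $|\nabla\hat u|\approx r^{\lambda-1}$.

Let $\bar\phi$ be the mean of $\phi$ over $D$. Test the equation for $\tilde u$ with $\zeta(\phi-\bar\phi)$ and the equation for $z$ with $\phi-\zeta(\phi-\bar\phi)$. Adding, and using the Poincar\'e inequality in $L^1(D)$, we get
\[
\Big|\int_B\gamma J(\nabla\hat u)\cdot\nabla\phi\Big|\lesssim\delta_1\int_{B_{2r_1}}|\nabla\hat u|^{p-1}|\nabla\phi|.
\]
Since $\int\gamma J(\nabla u)\cdot\nabla\phi=0$, the inequalities \eqref{eq:V} and \eqref{eq:young} give
\[
\|V(\nabla u)-V(\nabla\hat u)\|_{L^2(B)}\lesssim\delta_1r^{s/2}.
\]
This proves \eqref{eq:glue1}.

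Apply lemma~\ref{lemma:reg} to $\rho^{-\lambda}u(\rho\,\cdot)$ near $D_1$, for $\rho\geq8r_1$. The gradients are uniformly H\"older continuous, and by \eqref{eq:glue1} they are close in measure to those of $\rho^{-\lambda}z(\rho\,\cdot)$. They are thus uniformly close to them, and so bounded away from zero. Hence $\|\nabla u\|_{\alpha,\rho}\lesssim1$. Define
\[
\tilde A=\gamma\int_0^1DJ\big(\nabla z+t\nabla(u-z)\big)\,dt\quad\text{outside }B_{4r_1},
\]
and $\tilde A=A$ in $B_{4r_1}$. Then $|\tilde A-A|\leq c_0|A|$, and with $w=u-z$ the field $\tilde A\nabla w$ is solenoidal outside $B_{4r_1}$.

Let $\chi$ vanish near $\ol B_{4r_1}$ and equal one outside $B_{8r_1}$, and let bars now denote means over $D_{8r_1}$. The function $\tilde w=\bar w+\chi(w-\bar w)$ is in $\Hh$, and for $\phi\in\Hh$
\[
\int\tilde A\nabla\tilde w\cdot\nabla\phi=\int(w-\bar w)\tilde A\nabla\chi\cdot\nabla\phi-\int(\phi-\bar\phi)\tilde A\nabla w\cdot\nabla\chi.
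\]
By \eqref{eq:glue1}, the Poincar\'e inequality and the Riesz representation theorem, $\tilde w=S_{\tilde A}F$ for some $F$ supported in $D_{8r_1}$ with $\|F\|_{L^2,8r_1}\lesssim\delta_1$. Lemma~\ref{lemma:dirichlet} with $\nu=s-1-\sigma$, followed by \eqref{eq:schauder}, gives \eqref{eq:glue2}.
\end{proof}

We can now prove the main estimate. Fix an integer $n$ with $2n>s$.

\begin{proposition}\label{prop:main}
There are $b_0\in(0,1/8]$ and $r_0,\eps_0>0$ with the following property. Suppose $\gamma_1(0)=1$, $[\gamma_j]_\alpha\leq\eps\leq\eps_0$ on $\R^d$, the function $h=\gamma_2-\gamma_1$ is supported in $B_{1/4}$, and $r\leq r_0$ is such that
\begin{equation}\label{eq:extremal}
\|h\|_-\leq2r^{1/2}\|\varphi_r*h\|_\infty.
\end{equation}
Then there are boundary values $f_b$ on $\doo B$, depending affinely on $b\in B_{b_0}$, such that the following holds. Let $0\leq t\leq1$, and let $u^b$ be the solution in $B$ with conductivity $\gamma=\gamma_1+th$ and boundary values $f_b$. If $g_0\in C_0^\infty(B_{b_0})$ and $g=\Delta^ng_0$, then
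\begin{multline}\label{eq:mainest}
\Big|\iint g(b)h(x)\left(|\nabla u^b(x)|^p-|\nabla U(x+rb)|^p\right)dx\,db\Big|\\
\leq C(g_0)\left((\eps+r^\tau)^{1-\frac1{2\alpha}}+r^{\tau-\sigma-\frac12}\right)r^{s-\frac12}\|h\|_-.
\end{multline}
\end{proposition}

\begin{proof}
Put $\delta=\eps r^\alpha$. From \eqref{eq:extremal} and \eqref{eq:interp},
\begin{equation}\label{eq:h}
\|h\|_-\lesssim\eps r^{\alpha+1/2}\leq\eps r^{1+\sigma},\qquad\|h\|_\infty\lesssim\delta.
\end{equation}
Interpolation gives $[h]_\sigma\lesssim\eps r^{\alpha-\sigma}$. So for $\rho\gtrsim r$ we have
\[
\|h\|_{*,\rho}\lesssim\delta q^{-\sigma},\qquad\|\gamma-1\|_{\alpha,\rho}\lesssim\eps\rho^\alpha.
\]
We shall use the function
\[
\mu=\mu(\rho)=\eps q^{1+\sigma}+\delta q^{-\sigma}.
\]
For $\rho\gtrsim r$ it satisfies
\begin{equation}\label{eq:mu}
\mu\lesssim\eps,\qquad\mu^2\lesssim\eps q^{1+\sigma},\qquad\eps\rho^\alpha\mu\lesssim\delta q^{-\sigma}.
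\end{equation}
The second of these uses $r\leq q$ and $2\alpha-2\sigma\geq1+\sigma$.

\medskip\noindent\emph{Step 1: the boundary values.}
We have $\|\gamma_1-1\|_{\alpha,\rho}\lesssim\eps\rho^\alpha$ for all $\rho$. By lemma~\ref{lemma:right} and the contraction principle, the equation
\[
w_0=R_\alpha\big(\gamma_1J(\nabla U+\nabla w_0)-J(\nabla U)-A\nabla w_0\big)
\]
has a solution with $\|\nabla w_0\|_{\alpha,\rho}\lesssim\eps\rho^\alpha$. Then $u_1=U+w_0$ solves $\dive(\gamma_1J(\nabla u_1))=0$ in $B$.

The matrix $A_1=\gamma_1DJ(\nabla u_1)$ satisfies $\|A_1-A\|_{\alpha,\rho}\lesssim\eps\rho^\alpha$. Thus for $1\leq i\leq d$ we can solve
\[
w_i=R_{\alpha-1}\big((A_1-A)\nabla(\doo_iU+w_i)\big),\qquad\|\nabla w_i\|_{\alpha,\rho}\lesssim\eps\rho^{\alpha-1}.
\]
With $v_i=\doo_iU+w_i$, the field $A_1\nabla v_i$ is solenoidal. We define
\[
f_b=\Big(u_1+r\sum_ib_iv_i\Big)\Big|_{\doo B}.
\]
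These boundary values do not depend on $t$. Below, repeated indices $i$ are summed.

\medskip\noindent\emph{Step 2: the solution $u=u^0$.}
We claim that
\begin{equation}\label{eq:step2}
\begin{gathered}
\|\nabla u-\nabla u_1\|_{*,\rho}\lesssim\mu\quad\text{outside }B_{r/16},\\
\|V(\nabla u)-V(\nabla U)\|_{L^2(B_{3r})}\lesssim\eps r^{s/2}.
\end{gathered}
\end{equation}
Let $F=thJ(\nabla u_1)$ and $y_0=S_{A_1}F$. Fix $\rho\gtrsim r$ and write $F=\sum F_{\rho'}$, using a smooth partition of unity indexed by dyadic scales $\rho'$. By lemma~\ref{lemma:dirichlet} and \eqref{eq:h}, the terms with $\rho'\leq16\rho$ contribute $\lesssim\sum(\rho'/\rho)^{1+\sigma}\delta\lesssim\delta$ to $\|\nabla y_0\|_{L^2,\rho}$.

For $\rho'>16\rho$ we argue by duality. Let $\Phi$ be a flux supported in $D_\rho$ with $\|\Phi\|_{L^2,\rho}\leq1$. Lemma~\ref{lemma:dirichlet} and \eqref{eq:schauder} give $\|\nabla S_{A_1}\Phi\|_{\alpha,\rho'}\lesssim(\rho/\rho')^{s-1-\sigma}$. By the symmetry of $A_1$ and \eqref{eq:pair2},
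\[
\Big|\int\Phi\cdot\nabla S_{A_1}F_{\rho'}\Big|=\Big|\int F_{\rho'}\cdot\nabla S_{A_1}\Phi\Big|\lesssim(\rho')^{s-1/2}(\rho/\rho')^{s-1-\sigma}\|h\|_-.
\]
Dividing by $\rho^s$ and summing over $\rho'\leq1$, we see that these terms contribute $\lesssim\rho^{-1-\sigma}\|h\|_-\lesssim\eps q^{1+\sigma}$. By \eqref{eq:schauder} we conclude that $\|\nabla y_0\|_{*,\rho}\lesssim\mu$.

Now let $Z=u_1+y_0$ and $\Jj=\gamma_1J(\nabla u_1)+A_1\nabla y_0+F$. This field is solenoidal, and Taylor's formula and \eqref{eq:mu} give
\[
\|\gamma J(\nabla Z)-\Jj\|_{*,\rho}\lesssim\mu^2\lesssim\eps q^{1+\sigma}.
\]
Lemma~\ref{lemma:correct} with $r_1=r/1000$ gives a function $z$ with $\|\nabla z-\nabla u_1\|_{*,\rho}\lesssim\mu$. By \eqref{eq:compare}, $\|\nabla z-\nabla U\|_{\alpha,\rho}\lesssim\eps$. Lemma~\ref{lemma:glue} with $r_1=r/500$, $\tilde u=u_1$ and $\delta_1\approx\eps$ now proves \eqref{eq:step2}.

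\medskip\noindent\emph{Step 3: a $p$-harmonic function close to $u$.}
At scale $r$ the solution $u$ may differ from $U$ by a relative amount $\eps$, which is too much for what follows. We absorb this difference into a $p$-harmonic function.

Let $y=u-u_1$, and let $\chi$ vanish near $\ol B_{r/16}$ and equal one outside $B_{r/8}$. Set
\[
G(\kappa)=\gamma J(\nabla u)-\gamma_1J(\nabla u_1)+J(\nabla U)-J(\nabla U+\nabla y-\nabla\kappa)-A\nabla\kappa.
\]
Then
\[
G(0)=thJ(\nabla u)+\int_0^1\big(\gamma_1DJ(\nabla u_1+t'\nabla y)-DJ(\nabla U+t'\nabla y)\big)\nabla y\,dt',
\]
so that
\begin{equation}\label{eq:G0}
\|G(0)\|_{*,\rho}\lesssim\delta q^{-\sigma}+\eps\rho^\alpha\mu\lesssim\delta q^{-\sigma}.
\end{equation}
On the set where $\|\nabla\kappa\|_{*,\rho}\lesssim\delta q^{-\sigma}$, the map $G$ has Lipschitz constant $\lesssim\eps$. Hence $\kappa=R_\sigma(\chi G(\kappa))$ has a solution in this set.

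Put $\omega=y-\kappa$ and $W=U+\omega$. The first three terms of $G$ are solenoidal, so $W$ is $p$-harmonic outside $B_{r/8}$. Since $u-W=w_0+\kappa$, \eqref{eq:compare} gives, outside $B_{r/8}$,
\begin{equation}\label{eq:uW}
\|\nabla u-\nabla W\|_{\alpha,\rho}\lesssim\eps\rho^\alpha.
\end{equation}
Moreover $\|\nabla\omega\|_{*,\rho}\lesssim\mu$. By lemma~\ref{lemma:reg}, $\omega$ solves a linear elliptic equation with smooth coefficients. Therefore in $\{r/4\leq|x|\leq3/4\}$ every derivative $\doo^j$ of order $j$ satisfies
\begin{equation}\label{eq:omega}
\|\nabla\doo^j\omega\|_{\alpha,\rho}\lesssim\rho^{-j}\mu.
\end{equation}

\medskip\noindent\emph{Step 4: the translated solutions.}
Write $W_b=W(\cdot+rb)$ and $U_b=U(\cdot+rb)$. Let $\zeta\in C_0^\infty(B_{2/3})$ equal one near $\ol B_{1/2}$. Outside $B_{r/2}$ define
\begin{align*}
T^b&=W+rb_i\doo_iU+\zeta\,(W_b-W-rb_i\doo_iU),\\
Z^b&=T^b+(u-W)+rb_iw_i.
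\end{align*}
Then $T^b=W_b$ in $B_{1/2}$, and $Z^b=f_b$ on $\doo B$. We have $\|\nabla Z^b-\nabla U\|_{\alpha,\rho}\lesssim b_0+\eps$. We fix $b_0$ so small that this is well within the range of lemmata~\ref{lemma:dirichlet}, \ref{lemma:correct} and \ref{lemma:glue}.

To get a matching flux, let
\[
X^b=\int_0^1\big(J(\nabla W_{t'b})-J(\nabla U)\big)\,dt',\qquad M^b_{kl}=r\,(b_lX^b_k-b_kX^b_l).
\]
Since $X^b$ is divergence free, the row divergence of $M^b$ is
\[
\dive M^b=J(\nabla W_b)-J(\nabla W)-rb_iA\nabla\doo_iU.
\]
Since $M^b$ is antisymmetric, the field
\[
\Jj^b=\gamma J(\nabla u)+rb_iA_1\nabla v_i+\dive(\zeta M^b)
\]
is solenoidal outside $B_{r/2}$. In $B_{1/2}$ it is the sum of $J(\nabla W_b)$ and an affine function of $b$.

The error $E^b=\gamma J(\nabla Z^b)-\Jj^b$ vanishes for $b=0$. In $B_{1/2}$ its derivative at $b=0$ is given by
\begin{align*}
r^{-1}\doo_{b_i}E^b|_{b=0}={}&\big(\gamma DJ(\nabla u)-DJ(\nabla W)\big)\nabla\doo_i\omega+\big(\gamma DJ(\nabla u)-A_1\big)\nabla w_i\\
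&+\big(\gamma DJ(\nabla u)-A_1-DJ(\nabla W)+A\big)\nabla\doo_iU.
\end{align*}
In the norm $\|\cdot\|_{*,\rho}$ the first two terms are $\lesssim\eps\rho^{\alpha-1}\mu$, by \eqref{eq:step2}, \eqref{eq:uW} and \eqref{eq:omega}. The matrix in the third term is $\lesssim\delta q^{-\sigma}$. This follows from the bound for $\kappa$ and the computation leading to \eqref{eq:G0}, with $DJ$ in place of $J$. So the derivative at $b=0$ is $\lesssim\delta q^{1-\sigma}$.

For $\rho>1/2$ the same bound holds, because the derivative then consists of $r(\gamma DJ(\nabla u)-A_1)\nabla v_i$ and of terms bounded by $r$ times derivatives of $\omega$ on the support of $\zeta$. Each of these is $\lesssim r\mu\lesssim\delta r^{1-\sigma}$.

For all $b$, the second derivatives of $E^b$ in $b$ are $\lesssim\eps\rho^\alpha q^2$ when $\rho\leq1/2$, and $\lesssim r^2$ when $\rho>1/2$. Using $r\leq q\lesssim1$ and \eqref{eq:exponents}, we obtain
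\[
\|E^b\|_{*,\rho}+\|\doo_bE^b\|_{*,\rho}\lesssim r^\tau q^{1+\sigma}.
\]

Lemma~\ref{lemma:correct} with $r_1=r/2$ now gives a correction $\eta^b$ and a solution $z^b=Z^b+\eta^b$ outside $B_r$. By the implicit function theorem $\eta^b$ is smooth in $b$. Let $\chi$ be the cutoff of that lemma and set
\[
\tilde A=A+\chi\big(\gamma DJ(\nabla z^b)-A\big).
\]
By \eqref{eq:compare}, $\|\nabla\eta^b\|_{\alpha,\rho}\lesssim r^\tau q^{1-\tau}$ outside $B_{r/2}$, so lemma~\ref{lemma:dirichlet} applies to $\tilde A$. Differentiating \eqref{eq:correct} gives
\[
\doo_b\eta^b=S_{\tilde A}\Big(\chi\doo_bE^b+\chi\gamma\big(DJ(\nabla z^b)-DJ(\nabla Z^b)\big)\nabla\doo_bZ^b\Big).
\]
Hence $\|\nabla\doo_b\eta^b\|_{*,\rho}\lesssim r^\tau q^{1+\sigma}$, and so $\|\nabla\doo_b\eta^b\|_{\alpha,\rho}\lesssim r^\tau q^{1-\tau}=\rho^\tau q$.

\medskip\noindent\emph{Step 5: higher derivatives in $b$.}
Let $w^b=z^b-T^b=(u-W)+rb_iw_i+\eta^b$. We claim that outside $B_{r/2}$, for $0\leq j\leq2n$,
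\begin{equation}\label{eq:high}
\|\nabla\doo_b^jw^b\|_{\alpha,\rho}\lesssim\rho^\tau q^j+r^\tau q^{s-1-\sigma}.
\end{equation}
We have just proved this for $j=0,1$. Let $j\geq2$ and assume it for lower orders. Then $\doo_b^jw^b=\doo_b^j\eta^b$, and by \eqref{eq:correct}
\[
\doo_b^j\eta^b=S_{\tilde A}(\chi E_j),\qquad E_j=\doo_b^j\big(\gamma J(\nabla z^b)-\Jj^b\big)-\gamma DJ(\nabla z^b)\nabla\doo_b^jw^b.
\]

For $\rho\leq1/2$ we may replace $\Jj^b$ by $J(\nabla W_b)$ here, and $z^b=W_b+w^b$. A derivative of $\nabla W_b$ of order $k$ in $b$ is $\lesssim q^k$. The chain rule produces two kinds of terms in $E_j$. In the first kind, $\gamma D^lJ(\nabla z^b)-D^lJ(\nabla W_b)$ is applied to derivatives of $\nabla W_b$ of total order $j$. These terms are $\lesssim\rho^\tau q^j$. In the second kind, at least one factor is a derivative of $\nabla w^b$ of order between $1$ and $j-1$. That factor obeys \eqref{eq:high}, and every other factor of order $k$ is $\lesssim q^k+r^\tau q^{s-1-\sigma}$.

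Thus $\|E_j\|_{\alpha,\rho}$ is bounded by the right side of \eqref{eq:high}. The same is true for $\rho>1/2$, where $\rho^\tau\approx1$ and the derivatives of $\nabla T^b$ and $\Jj^b$ of order $k$ are $\lesssim q^k$.

The right side of \eqref{eq:high} is comparable to $r^\tau q^\nu$ with $\nu=\min\{j-\tau,s-1-\sigma\}$. Since $\nu\geq1+\sigma$, lemma~\ref{lemma:dirichlet} proves \eqref{eq:high}.

\medskip\noindent\emph{Step 6: the energy densities.}
Apply lemma~\ref{lemma:glue} with $r_1=r$, $z=z^b$, $\tilde u=u(\cdot+rb)$ and $\tilde\gamma=\gamma(\cdot+rb)$. In $D_{2r}$ the gradients of both $z^b$ and $\tilde u$ are within $Cr^{\tau+\lambda-1}$ of $\nabla W_b$, by \eqref{eq:uW} and \eqref{eq:high}. So we may take $\delta_1\approx r^\tau$. Together with \eqref{eq:step2} and \eqref{eq:omega}, this gives
\begin{gather}
\|\nabla u^b-\nabla z^b\|_{\alpha,\rho}\lesssim r^\tau q^{s-1-\sigma}\quad\text{outside }B_{16r},\label{eq:far}\\
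\|V(\nabla u^b)-V(\nabla U_b)\|_{L^2(B_{128r})}\lesssim(\eps+r^\tau)r^{s/2}.\label{eq:core}
\end{gather}
Let
\[
\Gamma(x)=\int g(b)\left(|\nabla u^b(x)|^p-|\nabla U_b(x)|^p\right)db.
\]
We must estimate $\int h\Gamma$. From here on the constants may depend on $g_0$.

For $32r\leq\rho\leq1/2$, write the difference in the integrand as
\[
(|\nabla u^b|^p-|\nabla z^b|^p)+(|\nabla z^b|^p-|\nabla W_b|^p)+(|\nabla W_b|^p-|\nabla U_b|^p).
\]
Use \eqref{eq:far} for the first term. In the other two, move $\Delta^n$ from $g_0$ onto the term, and use \eqref{eq:high} and \eqref{eq:omega} with the chain rule as in step 5. Since $2n>s$, this gives
\[
\|\Gamma\|_{\alpha,\rho}\lesssim r^\tau q^{s-1-\sigma}+\eps q^{2n}.
\]
Let $\zeta_0\in C_0^\infty(B_{48r})$ equal one on $B_{32r}$. By a dyadic partition of unity and \eqref{eq:pair2},
\begin{align*}
\Big|\int h(1-\zeta_0)\Gamma\Big|&\lesssim\|h\|_-\sum_{r\leq\rho\leq1}\rho^{s-1/2}\left(r^\tau q^{s-1-\sigma}+\eps q^{2n}\right)\\
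&\lesssim\left(r^{\tau-\sigma-1/2}+\eps\right)r^{s-1/2}\|h\|_-.
\end{align*}

It remains to treat $\zeta_0\Gamma$. By \eqref{eq:core}, $\|\zeta_0\Gamma\|_{L^1}\lesssim(\eps+r^\tau)r^s$. We need its modulus of continuity in $L^1$ as well. Rescale so that $r=1$, and denote translation by a small vector $e$ by the subscript $e$. Subtract the equations for $u^b$ and $u^b_e$, and test with $\zeta(u^b_e-u^b)$, where now $\zeta\in C_0^\infty(B_{100})$ equals one on $B_{64}$. On the support of $\nabla\zeta$ the flux is bounded in $C^{0,\alpha}$, by \eqref{eq:far}. Hence
\[
\int\zeta|V(\nabla u^b_e)-V(\nabla u^b)|^2\lesssim|e|^{1+\alpha}+|e|^\alpha\int\zeta|\nabla u^b|^{p-1}|\nabla u^b_e-\nabla u^b|.
\]
By \eqref{eq:young} the left side is $\lesssim|e|^{2\alpha}$. Recall that $|\nabla u^b|^p=|V(\nabla u^b)|^2$ and that $|\nabla U|^p\in W^{1,1}_{\mathrm{loc}}$. In the original scale we therefore have
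\[
\|(\zeta_0\Gamma)(\cdot+e)-\zeta_0\Gamma\|_{L^1}\lesssim r^s(|e|/r)^\alpha.
\]
For $|e|\gtrsim r$ this follows from the $L^1$ bound. Now \eqref{eq:pair1} gives
\[
\Big|\int h\zeta_0\Gamma\Big|\lesssim(\eps+r^\tau)^{1-\frac1{2\alpha}}r^{s-1/2}\|h\|_-,
\]
and \eqref{eq:mainest} is proved.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The left side of \eqref{eq:small} does not increase when $\alpha$ is decreased. Since $\Sigma$ is discrete, we may therefore assume \eqref{eq:exponents}.

Fix a nonzero, nonnegative radial function $g_0\in C_0^\infty(B_{b_0})$, and let $g=\Delta^ng_0$ and
\[
K(x)=\int g(b)|\nabla U(x+b)|^p\,db,\qquad K_r=r^{-d}K(\cdot/r).
\]
The function $K$ is smooth and even, and $|\nabla^jK(x)|\lesssim(1+|x|)^{s-d-2n-j}$. In particular it is integrable.

\begin{lemma}\label{lemma:detect}
There are constants $c_1,C_1>0$ with the following property. If $h\in C^{0,\alpha}(\R^d)$ is nonzero and supported in $B_\ell$, then there are $r\leq C_1\ell$, $x_0\in B_{C_1\ell}$ and a rotation $O$ such that \eqref{eq:extremal} holds and
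\begin{equation}\label{eq:lower}
|((K_r\circ O)*h)(x_0)|\geq c_1r^{-1/2}\|h\|_-.
\end{equation}
\end{lemma}

\begin{proof}
Away from the origin, the Fourier transform of $|\nabla U|^p$ is a smooth homogeneous function. By lemma~\ref{lemma:poly} it is not identically zero. Since $b_0\leq1/8$, we have $\hat g(\xi)\neq0$ for $0<|\xi|\leq2$. By compactness there are finitely many rotations $O_k$ such that the Fourier transforms of the functions $K^k=K\circ O_k$ have no common zero in $\{1/2\leq|\xi|\leq2\}$. The formula
\[
\hat\varphi^k=\frac{\hat\varphi\,\hat K^k}{\sum_l(\hat K^l)^2}
\]
defines Schwartz functions with $\varphi=\sum_k\varphi^k*K^k$. Hence $\|\varphi_r*h\|_\infty\lesssim\max_k\|K^k_r*h\|_\infty$.

As $0<\|h\|_-<\infty$, we can choose $r$ satisfying \eqref{eq:extremal}, and then $k$ and $x_0$ satisfying \eqref{eq:lower}. To locate them, use \eqref{eq:pair2} with a cutoff to $B_{2\ell}$. If $r\geq\ell$, it gives
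\[
r^{1/2}\|\varphi_r*h\|_\infty\lesssim(\ell/r)^{d-1/2}\|h\|_-,
\]
so $r\lesssim\ell$. If $|x_0|\geq4\ell$, it then gives
\[
r^{1/2}|(K^k_r*h)(x_0)|\lesssim(\ell/|x_0|)^{2n+d-s}\|h\|_-,
\]
so $|x_0|\lesssim\ell$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
By \eqref{eq:exponents} we have $\tau-\sigma>1/2$. We may thus decrease $r_0$ and $\eps_0$ so that the right side of \eqref{eq:mainest} is at most $\frac12c_1r^{s-1/2}\|h\|_-$. Fix $\ell$ so small that $C_1\ell\leq r_0$ and $(C_1+1)\ell<1/4$. All of these numbers depend only on $d$, $p$ and $\alpha$.

The hypotheses of the theorem are invariant under similarities of $\R^d$, and under multiplication of both conductivities by the same constant. So we may assume that $\ol\Omega\subset B_\ell$ and $\diam\Omega=\ell/2$. By theorem~\ref{thm:SZ} the conductivities agree on $\doo\Omega$, and we may normalise them to equal one at some boundary point.

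Extend $\gamma_1$ to $\R^d$ without changing its range or its H\"older seminorm. The function $h=\gamma_2-\gamma_1$, extended by zero, is H\"older continuous on $\R^d$, and we extend $\gamma_2$ as $\gamma_1+h$. If $\eps$ in \eqref{eq:small} is small enough, then $1/2\leq\gamma_j\leq2$ and $[\gamma_j]_\alpha\leq\eps_0/2$ on $\R^d$.

Suppose that $h\neq0$, and take $r$, $x_0$ and $O$ from lemma~\ref{lemma:detect}. After a rigid motion we have $x_0=0$, $O=I$ and $\ol\Omega\subset B_{1/4}$. Divide both conductivities by $\gamma_1(0)$. This preserves \eqref{eq:extremal} and \eqref{eq:lower}, and proposition~\ref{prop:main} applies.

Let $\mathcal E_b(t)$ be the minimal energy in $B$ for the conductivity $\gamma_1+th$ and the boundary values $f_b$, and let $u^b_t$ be the minimiser. We may minimise first over perturbations in $W^{1,p}_0(\Omega)$, which gives
\[
\mathcal E_b(0)=\min_v\Big(\int_{B\setminus\Omega}\gamma_1|\nabla v|^p+\langle\Lambda_{\gamma_1}(v),v\rangle\Big).
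\]
Here $v$ runs over the functions in $W^{1,p}(B)$ with trace $f_b$. The same formula with $\gamma_2$ gives $\mathcal E_b(1)$. The conductivities agree outside $\Omega$ and have the same DN map, so $\mathcal E_b(0)=\mathcal E_b(1)$.

As a minimum of affine functions, $\mathcal E_b$ is concave, and $\int h|\nabla u^b_t|^p$ is a supergradient at $t$. Therefore
\[
\int_0^1\!\int h|\nabla u^b_t|^p\,dx\,dt=\mathcal E_b(1)-\mathcal E_b(0)=0\qquad\text{for all }b\in B_{b_0}.
\]
Multiply by $g(b)$, integrate in $b$, and use \eqref{eq:mainest} for each $t$. By the homogeneity of $U$ we get
\[
r^s|(K_r*h)(0)|=\Big|\iint g(b)h(x)|\nabla U(x+rb)|^p\,dx\,db\Big|\leq\tfrac12c_1r^{s-1/2}\|h\|_-.
\]
This contradicts \eqref{eq:lower}. Hence $\gamma_1=\gamma_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brander} T. Brander, Calder\'on problem for the $p$-Laplacian: first order derivative of conductivity on the boundary, Proc. Amer. Math. Soc. 144 (2016), 177--189.

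\bibitem{BHKS} T. Brander, B. Harrach, M. Kar and M. Salo, Monotonicity and enclosure methods for the $p$-Laplace equation, SIAM J. Appl. Math. 78 (2018), 742--758.

\bibitem{BKS} T. Brander, M. Kar and M. Salo, Enclosure method for the $p$-Laplace equation, Inverse Problems 31 (2015), 045001.

\bibitem{CHS} L. Caffarelli, R. Hardt and L. Simon, Minimal surfaces with isolated singularities, Manuscripta Math. 48 (1984), 1--18.

\bibitem{Calderon} A. P. Calder\'on, On an inverse boundary value problem, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., 1980, 65--73.

\bibitem{CR} P. Caro and K. M. Rogers, Global uniqueness for the Calder\'on problem with Lipschitz conductivities, Forum Math. Pi 4 (2016), e2.

\bibitem{CF} C. I. C\^arstea and A. Feizmohammadi, Two uniqueness results in the inverse boundary value problem for the weighted $p$-Laplace equation, arXiv:2405.04123.

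\bibitem{GG} M. Giaquinta and E. Giusti, Global $C^{1,\alpha}$-regularity for second order quasilinear elliptic equations in divergence form, J. Reine Angew. Math. 351 (1984), 55--65.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic partial differential equations of second order, 2nd ed., Springer, 1983.

\bibitem{GKS} C.-Y. Guo, M. Kar and M. Salo, Inverse problems for $p$-Laplace type equations under monotonicity assumptions, Rend. Istit. Mat. Univ. Trieste 48 (2016), 79--99.

\bibitem{HT} B. Haberman and D. Tataru, Uniqueness in Calder\'on's problem with Lipschitz conductivities, Duke Math. J. 162 (2013), 497--516.

\bibitem{KS} E. Kauranen and J. Siltakoski, Entire $p$-harmonic functions with an isolated critical point and failure of $C^1$-regularity of the natural gradient, arXiv:2609.29122.

\bibitem{Kondratiev} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.

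\bibitem{Lieberman} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{LL} C.-L. Lin and Y.-H. Lin, A rigidity result for the weighted $p$-Laplace equation in higher dimensions, arXiv:2610.05866.

\bibitem{Liu} M. Liu, Boundary measurements and unique continuation for scalar H\"older conductivities, arXiv:2612.10207.

\bibitem{Manfredi} J. J. Manfredi, Regularity for minima of functionals with $p$-growth, J. Differential Equations 76 (1988), 203--212.

\bibitem{MP} V. G. Maz'ya and B. A. Plamenevskii, Estimates in $L_p$ and in H\"older classes and the Miranda--Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary, Math. Nachr. 81 (1978), 25--82.

\bibitem{OpenAI} OpenAI, Nonuniqueness for bounded measurable scalar conductivities in three dimensions, preprint, 2026, github.com/openai/math.

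\bibitem{Plis} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 11 (1963), 95--100.

\bibitem{QXZZ} D. Qiu, X. Xu, Y. Zhao and T. Zhou, On an inverse boundary value problem for the weighted $p$-Laplace equation, arXiv:2612.07881.

\bibitem{Rudin} W. Rudin, $L^p$-isometries and equimeasurability, Indiana Univ. Math. J. 25 (1976), 215--228.

\bibitem{SZ} M. Salo and X. Zhong, An inverse problem for the $p$-Laplacian: boundary determination, SIAM J. Math. Anal. 44 (2012), 2474--2495.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of Math. 125 (1987), 153--169.

\end{thebibliography}

\end{document}
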